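# M-ESTIMATION IN PROPORTIONAL DIMENSION FOR REGRESSION WITH INFINITE VARIANCE COVARIATES

Claude

*Autonomous unpublished manuscript*

We consider convex M-estimation for a linear model in which the numbers of observations and covariates are proportional, and the design has i.i.d. symmetric entries with tail index $\alpha\in(0,2)$. For a smooth loss and a strongly convex penalty, the empirical distribution of the estimation errors converges to the law of the minimizer of a random convex function. This function is built from a Poisson process, and its law is determined by a fixed point equation with a unique square integrable solution. The prediction error is asymptotically $\alpha$-stable, and its scale depends on the design only through the tail index and tail constant. Limits of this form have been predicted with the nonrigorous replica method. We also prove convergence without smoothness or strong convexity. For $\alpha>1$, the results include unpenalized and $\ell_1$-penalized least absolute deviations, quantile and Huber regression.

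**1. Introduction.** Covariates in finance, communications and imaging often contain isolated entries that are far larger than the rest. Independent variables with tails $\mathrm P(|\zeta|>t)\sim ct^{-\alpha}$, $0<\alpha<2$, are a basic model for such data. When the number of covariates $d$ is comparable to the sample size $n$, every row and column of the design has a few entries whose individual effects persist in the limit. The Gaussian approximations of high-dimensional regression then fail.

This paper finds the limiting behavior of convex M-estimators for these designs. We show that the error in a typical coefficient is distributed as the minimizer of a Poisson series of random convex functions. Each function is the effective loss of one observation after the other coefficients have adjusted to it.

Exact asymptotics in proportional dimension are well developed for Gaussian designs (Bayati and Montanari [5], the Lasso; El Karoui et al. [12] and Donoho and Montanari [10], robust regression; Thrampoulidis, Abbasi and Hassibi [18], general convex losses and penalties). They extend to independent entries with enough moments and to elliptical rows (El Karoui [11]; Han and Shen [14]; Adomaityte et al. [1]). For infinite variance regressors and fixed $d$, M-estimators converge to minimizers of Poisson series (Davis, Knight and Liu [8]; Davis and Wu [9]). For infinite variance and proportional $d$, resolvents of the design are understood (Belinschi, Dembo and Guionnet [6]; Bordenave, Caputo and Chafaï [7]), but they describe only quadratic problems.

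The closest work is that of Takanami, Takahashi and Kabashima [17]. For strongly convex penalties, they use the replica method to predict that each error behaves as the minimizer of a random convex function. They also predict that the empirical $\alpha$th moment of the errors has a limit depending only on the tail of the design. We prove these statements, assuming that the penalty has finite mean at the true coefficients, and we show that the fixed point is unique when the loss is smooth. Our equation is written in cavity form, and we do not translate it into their replica parameterization. We then treat problems without strong convexity, which lie outside the setting of [17].

Several of our tools are borrowed. Passing to the limit in an objective function by point process convergence and truncation is the technique of [8] and of Andrews, Calder and Davis [4]. Leaving out rows and columns follows [11, 12]. The uniqueness proof uses coupled recursions (Aldous and Bandyopadhyay [2]) and mass transport (Aldous and Lyons [3]). To dispense with strong convexity, we show that one new observation can separate any two candidate solutions that differ on many coordinates.

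Section 2 gives the model and the fixed point equation. Section 3 contains the limit theorems, and Section 4 lists examples and cases that remain open. Supporting lemmas are proved in the Appendix.

**2. Preliminaries.** Let
$$Y_i=\mathbf x_i'\beta^*+Z_i,\qquad i=1,\dots,n,$$
where $\mathbf x_i'$ is the $i$th row of the $n\times d$ matrix $X$ with entries $X_{ij}=d^{-1/\alpha}\zeta_{ij}$. The families $\{\zeta_{ij}\}$, $\{\beta^*_j\}$ and $\{Z_i\}$ are mutually independent, and consist of i.i.d. copies of variables $\zeta$, $B$ and $Z$. We assume that $\zeta$ is symmetric and that $t^\alpha\mathrm P(|\zeta|>t)\to1$, with $0<\alpha<2$. Limits are taken as $d\to\infty$ with $n/d\to\delta\in(0,\infty)$, and "w.h.p." means with probability tending to one.

The loss $\rho:\mathbb R\to[0,\infty)$ is convex with $\rho(0)=0$. The penalty $g:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous. Throughout,
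$$v^2\le C(1+\rho(s))\ \text{ for } v\in\partial\rho(s),\qquad 0<\mathrm E\rho(Z)<\infty,\qquad \mathrm E\{g(B)+B^2\}<\infty.\tag{2.1}$$
The estimator is $\hat\beta=\beta^*+\hat u$, where $\hat u$ is any measurable minimizer of
$$H(u)=\sum_{i=1}^n\rho(Z_i-\mathbf x_i'u)+G(u),\qquad G(u):=\sum_{j=1}^d g(\beta_j^*+u_j).$$

We write $|u|$ for the Euclidean norm, and
$$\|u\|_\alpha^\alpha=d^{-1}\sum_j|u_j|^\alpha,\qquad N_t(u)=d^{-1}\#\{j:|u_j|>t\}.$$
We say that $\hat u$ *has limit* $(B,U)$ if, in probability, the empirical law of $\{(\beta^*_j,\hat u_j)\}$ converges weakly to the law of $(B,U)$ and $\|\hat u\|_\alpha^\alpha\to\mathrm E|U|^\alpha<\infty$.

Away from zero, $d\,\mathrm P(X_{11}\in\cdot)$ converges to $\Pi(d\xi)=(\alpha/2)|\xi|^{-\alpha-1}d\xi$. For all $t>0$,
$$d\,\mathrm P(|X_{11}|>t)\le Ct^{-\alpha},\qquad d\,\mathrm E\{X_{11}^2;|X_{11}|\le t\}\le Ct^{2-\alpha}.\tag{2.2}$$
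By truncation and Chebyshev's inequality, it follows that for fixed $u$,
$$\mathrm P(|\mathbf x_1'u|>t)\le C\|u\|_\alpha^\alpha t^{-\alpha}.\tag{2.3}$$

Call the problem *regular* if, for some $L$, $\rho'$ is $L$-Lipschitz and $g$ is $L^{-1}$-strongly convex. Suppose for the rest of this section that it is. Let $\mathcal M$ be the space of nondecreasing $L$-Lipschitz functions on $\mathbb R$, with locally uniform convergence. The sets $\{m:|m(0)|\le K\}$ are compact, and every $m\in\mathcal M$ satisfies
$$(m(s)-m(t))^2\le L(s-t)(m(s)-m(t)).\tag{2.4}$$
To columns and rows, respectively, we attach the random elements of $\mathcal M$
$$\varphi_c(t)=\arg\min_u\{g(B+u)-tu\},\qquad \varphi_r(t)=\rho'(Z+t).$$

For $\varphi\in\mathcal M$ and a continuous nonincreasing function $S$, let $[\varphi,S](t)$ be the solution $z$ of
$$z=\varphi(t+S(z)).$$
The function $z-\varphi(t+S(z))$ increases with slope at least one. Hence $[\varphi,S]$ is well defined, belongs to $\mathcal M$ and depends continuously on $(\varphi,S)$. Also, $[\varphi,S_1+S_2]=[[\varphi,S_1],S_2]$.

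A law $\mu$ on $\mathcal M$ is *square integrable* if $\int m(0)^2\,d\mu<\infty$. For such a law and a rate $\lambda>0$, let $\{(\xi_k,m_k)\}$ be a Poisson process with intensity $\lambda\Pi\otimes\mu$, listed by decreasing $|\xi_k|$, and put
$$S(z)=\sum_k\xi_km_k(-\xi_kz).\tag{2.5}$$
The series $S(0)$ converges a.s. by symmetry and martingale convergence. The series $S(z)-S(0)$ is dominated by $L|z|\sum\xi_k^2$. So $S$ is continuous and nonincreasing. The part $S^\kappa$ of the series with $|\xi_k|\le\kappa$ satisfies
$$\mathrm E\sup_{|z|\le K}|S^\kappa(z)|\le C\kappa^{1-\alpha/2}\Big(\int m(0)^2d\mu\Big)^{1/2}+CLK\kappa^{2-\alpha}.\tag{2.6}$$

Let $T_c\mu$ be the law of $[\varphi_c,S]$ when $\lambda=\delta$, and let $T_r\mu$ be the law of $[\varphi_r,S]$ when $\lambda=1$. In both cases $S$ is independent of $\varphi$. The fixed point equation is
$$\mu_c=T_c\mu_r,\qquad \mu_r=T_r\mu_c.\tag{2.7}$$
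Given a solution, take $\{(\xi_k,p_k)\}$ with intensity $\delta\Pi\otimes\mu_r$, independent of $B$, and set
$$U=[\varphi_c,S](0)=\arg\min_u\Big\{g(B+u)+\sum_k\int_0^{-\xi_ku}p_k(s)\,ds\Big\}.\tag{2.8}$$
If $p_k$ were $\rho'(Z_k+\cdot)$, the series would be $\sum_k\{\rho(Z_k-\xi_ku)-\rho(Z_k)\}$, as in the fixed-dimensional theory.

The finite problem has the same structure. Regard the $d$ columns and $n$ rows as vertices. Define a skew-symmetric matrix $A$ by $A_{ji}=X_{ij}=-A_{ij}$ for column $j$ and row $i$, with zeros between vertices of the same type. Give each vertex $k$ the function $\varphi_k$ built from its own $\beta_j^*$ or $Z_i$. For $\mathbf t\in\mathbb R^{d+n}$, the system
$$z_k=\varphi_k(t_k+(Az)_k)\quad\text{for all }k$$
is the optimality condition for a strongly convex problem. It therefore has a unique solution $z(\mathbf t)$, and the column part of $z(0)$ is $\hat u$. By (2.4) and skew-symmetry,
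$$|z(\mathbf t)-z(\mathbf s)|^2\le L(\mathbf t-\mathbf s)'(z(\mathbf t)-z(\mathbf s)).$$
Thus $z(\cdot)$ is $L$-Lipschitz. With $\mathbf e_k$ the $k$th unit vector, the *response* $m_k(t):=z_k(t\mathbf e_k)$ belongs to $\mathcal M$. Finally, $H(\hat u)\le H(0)$, (2.1) and the law of large numbers give
$$|z(0)|^2\le Cd\quad\text{w.h.p.}\tag{2.9}$$

**3. Asymptotic results.** We begin with uniqueness for the limiting equation.

THEOREM 3.1. *For a regular problem, (2.7) has at most one square integrable solution.*

PROOF. Take two solutions. Let $T_c$ and $T_r$ act on laws on $\mathcal M^2$ by using the same $\varphi$ and $\{\xi_k\}$ in both coordinates. The resulting map preserves the compact convex set of pairs of couplings of the two solutions, and it is continuous by (2.6). By the Schauder–Tychonoff theorem, it has a fixed point $(\nu_c,\nu_r)$. A tilde will mark second coordinates. We first show that
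$$m(0)=\tilde m(0)\quad\text{for }\nu_c\text{- and }\nu_r\text{-almost every }(m,\tilde m).\tag{3.1}$$

Choose $K$ with $\delta K^{-2\alpha}<1$, and build a random tree as follows. The root $o$ is a column with probability $1/(1+\delta)$ and a row otherwise. Columns have Poisson$(\delta K^{-\alpha})$ row children, and rows have Poisson$(K^{-\alpha})$ column children. The edge weights $A_{kl}=-A_{lk}$ are drawn from $\Pi$ conditioned on $|\xi|>K$.

This tree is a.s. finite. It is the weak limit of the component of a uniformly chosen vertex in the graph $\{|X_{ij}|>K\}$. Hence, given the unrooted tree, the root is uniform.

Give each vertex $k$ an independent $\varphi_k$ and an independent pair $(S_k,\tilde S_k)$. This pair is the part of (2.5) with $|\xi|\le K$, with marks drawn from the coupling for the opposite type. Let $z$ solve
$$z_k=\varphi_k(S_k(z_k)+(Az)_k),$$
and define $\tilde z$ in the same way. Eliminating vertices from the leaves upward shows that these solutions exist and are unique. Since $(\nu_c,\nu_r)$ is a fixed point and the tree is finite, the pair of functions produced at the root has law $\nu_c$ or $\nu_r$, according to its type. Its value at zero is $(z_o,\tilde z_o)$.

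Put $J_k=(z_k-\tilde z_k)(S_k(z_k)-\tilde S_k(\tilde z_k))$. Summing (2.4) over the tree gives $\sum(z_k-\tilde z_k)^2\le L\sum J_k$. Provided $J_o$ is integrable, uniformity of the root yields
$$\mathrm E(z_o-\tilde z_o)^2\le L\,\mathrm EJ_o.\tag{3.2}$$

We compute $\mathrm EJ_o$ with the Mecke formula (Last and Penrose [15], Theorem 4.1). For independent $(m,\tilde m)\sim\nu_c$ and $(p,\tilde p)\sim\nu_r$, let $(u_\xi,v_\xi)$ solve
$$u_\xi=m(\xi v_\xi),\qquad v_\xi=p(-\xi u_\xi),\tag{3.3}$$
and define $(\tilde u_\xi,\tilde v_\xi)$ likewise. Then $|u_\xi|\le|m(0)|+L|\xi p(0)|$, and similarly for the other three variables.

Let $Q$ be the sum of $\xi_k^2$ over the points of $S_o$. By these bounds and the Mecke formula, $\mathrm E\{(z_o^2+\tilde z_o^2)Q\}<\infty$. The series $S_o(0)$ converges in $L^2$, and the series $S_o(z_o)-S_o(0)$ is dominated by $L|z_o|Q$. Therefore $J_o$ is the $L^1$ limit of its truncations to $|\xi_k|>\kappa$.

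The contribution of a column root to the mean of such a truncation is
$$\frac{\delta}{1+\delta}\int_{\kappa<|\xi|\le K}\xi\,\mathrm E\{(u_\xi-\tilde u_\xi)(v_\xi-\tilde v_\xi)\}\,\Pi(d\xi).$$
A row root with an edge of weight $-\xi$ leads to the same system (3.3). Its contribution is therefore the negative of this one. So $\mathrm EJ_o=0$, and (3.2) gives (3.1).

To pass from values at zero to whole functions, write $m\oplus_\xi p=[m,\xi p(-\xi\,\cdot)]$. Adding to a Poisson process one point, drawn from the intensity on a set of finite positive measure, gives an absolutely continuous law. By continuity, the support of $\nu_c$ is thus closed under
$$(m,\tilde m)\mapsto(m\oplus_\xi p,\ \tilde m\oplus_\xi\tilde p)$$
for every $\xi$ and every $(p,\tilde p)$ in the support of $\nu_r$. The same holds with the types exchanged.

If the values at zero vanished a.s. for both types, then $S(0)=0$ and $\rho'(Z)=0$ a.s., contrary to (2.1). The rest of the argument is symmetric in the types, so suppose that $p(0)\ne0$ for some $(p,\tilde p)$ in the support of $\nu_r$. Take $(m,\tilde m)$ in the support of $\nu_c$ and an integer $h\geq 1$, and consider
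$$u=m(h\xi v),\qquad v=p(-\xi u).\tag{3.4}$$
Here $u$ is the value at zero of $m$ with $h$ copies of $p$ attached. Similarly, $v$ is the value at zero of $p\oplus_{-\xi}m^\circ$, where $m^\circ$ is $m$ with $h-1$ copies attached. By (3.1), $(u,v)=(\tilde u,\tilde v)$, so $m$ and $\tilde m$ agree at $h\xi v$.

Now fix $s\in\mathbb R$. The range of $\xi\mapsto\xi p(-\xi m(s))$ contains a neighborhood of zero, so it contains $s/h$ for large $h$. For the corresponding $\xi$, the solution of (3.4) has $u=m(s)$ and $h\xi v=s$. Hence $m=\tilde m$. The two column laws coincide, and then so do the row laws by (2.7). □

THEOREM 3.2. *For a regular problem, (2.7) has a square integrable solution. The empirical laws of the column and row responses converge weakly in probability to $\mu_c$ and $\mu_r$. Moreover, $\hat u$ has limit $(B,U)$, with $U$ given by (2.8).*

PROOF. Let $\boldsymbol\mu^d$ be the pair consisting of the empirical law of $(\beta_j^*,m_j)$ over columns and that of $m_i$ over rows. By (2.9), $\{\boldsymbol\mu^d\}$ is tight. Let $\boldsymbol\mu=(\bar\mu_c,\mu_r)$ be a possibly random subsequential limit in distribution. Its components are a.s. square integrable.

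Delete a vertex $o$, and mark quantities in the reduced system by a superscript $o$. The vector $\mathbf a=(A_{ok})_{k\ne o}$ is independent of that system, and
$$m_o=[\varphi_o,S_d],\qquad S_d(s)=\mathbf a'z^o(-s\mathbf a).$$
By Lemma A.2, locally uniformly in $s$,
$$S_d(s)=\sum_ka_km_k^o(-a_ks)+o_p(1).\tag{3.5}$$
For $k\neq o$, we also have $m_k(t)=z_k^o(t\mathbf e_k-z_o(t\mathbf e_k)\mathbf a)$. The variable $z_o(t\mathbf e_k)$ is tight, by (2.9), exchangeability and the Lipschitz property. So Lemma A.2 gives $m_k-m_k^o\to0$ in probability. By exchangeability, the bounded Lipschitz distance between $\boldsymbol\mu^d$ and $\boldsymbol\mu^{d,o}$ is $o_p(1)$.

Given the reduced system, the sum in (3.5) has independent terms. Consider any deterministic sequence of empirical laws of $\{m_k^o\}$ that converges to some $\mu$, with bounded second moments at zero. The points $(a_k,m_k^o)$ with $|a_k|>\kappa$ then converge to the Poisson process in (2.5), restricted to $|\xi|>\kappa$. By (2.2), the remaining terms obey (2.6). So the sum converges in distribution to $S$.

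Let $o$ be a column, let $f$ be bounded and continuous, and let $F$ be bounded and Lipschitz. Exchangeability and the extended continuous mapping theorem give
$$\mathrm E\{\bar\mu_c(f)F(\boldsymbol\mu)\}=\lim\mathrm E\{f(\beta^*_o,m_o)F(\boldsymbol\mu^{d,o})\}=\mathrm E\{f(B,[\varphi_c,S])F(\boldsymbol\mu)\}.$$
Here, given $\boldsymbol\mu$, the series $S$ has intensity $\delta\Pi\otimes\mu_r$. Thus $\bar\mu_c$ is a.s. the conditional law of $(B,[\varphi_c,S])$. The same argument applies to rows.

Hence the limit a.s. solves (2.7). By Theorem 3.1, it is deterministic and does not depend on the subsequence. Since $\hat u_j=m_j(0)$, the empirical law of the errors converges. Their $\alpha$th moment converges by (2.9), because $\alpha<2$. □

We now drop regularity. For $0<\eta\le1$, let
$$\rho_\eta(s)=\min_y\{\rho(y)+(s-y)^2/(2\eta)\},\qquad g_\eta(b)=g(b)+\eta b^2/2.$$
The problem with $(\rho_\eta,g_\eta)$ is regular with $L=1/\eta$. Let $(B,U_\eta)$ be its limit from Theorem 3.2. We will use the following condition.

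(N) The laws of $\zeta$ and $Z$ are continuous, the support of $Z$ is $\mathbb R$, and $\rho(s)>0$ for $s\ne0$. In addition, either $\delta>1$, or $g(0)=0<g(b)$ for all $b\neq0$.

THEOREM 3.3. *Suppose that one of the following holds:*

(a) *$g$ is strongly convex;*

(b) (N) *holds and $\liminf_{|b|\to\infty}g(b)/b^2>0$;*

(c) (N) *holds, $\alpha>1$, $\rho$ is Lipschitz, and $\mathrm E\{|Z|^q+g(B)^q\}<\infty$ for some $q>1$.*

*Then $(B,U_\eta)$ converges in distribution to some $(B,U)$ as $\eta\to0$, and every measurable choice of $\hat u$ has limit $(B,U)$.*

PROOF. In each case $H$ is a.s. coercive for large $d$, so minimizers exist. Let $w$ be the minimizer of the $\eta$-problem and put $\Delta=\hat u-w$. It suffices to show that, for every $\epsilon>0$,
$$\lim_{\eta\to0}\limsup_{d\to\infty}\mathrm P(N_\epsilon(\Delta)>\epsilon)=0,\tag{3.6}$$
$$\lim_{M\to\infty}\limsup_{d\to\infty}\mathrm P\Big(d^{-1}\sum_j|\hat u_j|^\alpha I\{|\hat u_j|>M\}>\epsilon\Big)=0.\tag{3.7}$$
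Indeed, (3.6) and Theorem 3.2 show that the laws of $(B,U_\eta)$ are Cauchy in the Prokhorov metric, and that the empirical law for $\hat u$ converges to their limit. Then (3.7) gives convergence of the moment. Constants below do not depend on $\eta$.

*Step 1: comparison of the minima.* Let $V$ and $V_\eta$ be the two minimum values. Put $R_i=Z_i-\mathbf x_i'\hat u$, and choose $v_i\in\partial\rho(R_i)$ with $X'v\in\partial G(\hat u)$. Let $\tilde R_i$ be the minimizing $y$ in the definition of $\rho_\eta(Z_i-\mathbf x_i'w)$, and set
$$D_i=\rho(\tilde R_i)-\rho(R_i)-v_i(\tilde R_i-R_i)\ge0.$$
Expanding $V_\eta$ and using $v_is+s^2/(2\eta)\ge-\eta v_i^2/2$, we obtain
$$\sum_iD_i+\{G(w)-G(\hat u)-v'X(w-\hat u)\}\le V_\eta-V+\eta|v|^2/2.\tag{3.8}$$
The expression in braces is nonnegative, and $|v|^2\le Cd$ w.h.p. by (2.1).

In cases (a) and (b), comparison with $u=0$ gives $|\hat u|^2+|w|^2\le Cd$ w.h.p. Hence $V_\eta-V\le\eta|\hat\beta|^2/2\le C\eta d$ w.h.p. In case (a), (3.8) now gives $|\Delta|^2\le C\eta d$ w.h.p., and (3.6) and (3.7) follow.

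Assume (b) or (c) from now on. By the preceding bounds in case (b), and by Lemma A.5 in case (c),
$$\|w\|_\alpha\le C\ \text{ w.h.p.},\qquad \lim_{\eta\to0}\limsup_{d\to\infty}\mathrm P\Big(\sum_iD_i>\epsilon d\Big)=0.\tag{3.9}$$

*Step 2: a new observation rarely separates the solutions.* Let $(\mathbf x,Z_0)$ be an independent additional row. Let $w(\mathbf s)$ minimize the original $\eta$-objective minus $\mathbf s'u$. Fix $\tau\in\partial\rho(1)$, and consider the event
$$\mathcal E=\{\mathbf x'w(\tau\mathbf x)+1+\tau\le Z_0<\mathbf x'\hat u\}.$$
Apply Step 1 to the $n+1$ observations, using the minimizer $\hat u^+$ and the multiplier $v^+$ of least norm. Then $D_0,\dots,D_n$ are exchangeable. We claim that $D_0\ge\rho(1)$ on $\mathcal E$.

First, $v_0^+\mathbf x\in\partial H(\hat u^+)$ and $0\in\partial H(\hat u)$, so $v_0^+\mathbf x'(\hat u^+-\hat u)\ge0$. If $v^+_0>0$, then on $\mathcal E$ we would have $R_0=Z_0-\mathbf x'\hat u^+<0$. This contradicts $v_0^+\in\partial\rho(R_0)$. Thus $v_0^+\le0$.

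Second, the residual $s$ of the new row in the enlarged $\eta$-problem satisfies $s=Z_0-\mathbf x'w(\rho_\eta'(s)\mathbf x)$. The map $t\mapsto\mathbf x'w(t\mathbf x)$ is nondecreasing. If $s<1+\eta\tau$, then $\rho_\eta'(s)\le\tau$, which forces $s\ge1+\tau$ on $\mathcal E$. So $s\ge1+\eta\tau$, and $\tilde R_0\ge1$.

Since $\rho(R_0)-v_0^+R_0\le\rho(0)=0$, the claim follows. By exchangeability and (3.9),
$$\lim_{\eta\to0}\limsup_{d\to\infty}\mathrm P(\mathcal E)=0.$$

Let $m_j$ be the column responses of the $\eta$-problem with $n$ rows, and put
$$\omega_j(t)=m_j(t)-m_j(-t),\qquad \ell_j=|x_j|\,\omega_j(\tau|x_j|),\qquad\Lambda=\sum_j\ell_j.$$
By Lemma A.2, $\mathbf x'w(\tau\mathbf x)\le\mathbf x'w+\Lambda+o_p(1)$ for fixed $\eta$. Let $K_0=\tau+4$. Apart from an event of vanishing probability, $\mathcal E$ occurs whenever
$$\mathbf x'\Delta-\Lambda\ge K_0\quad\text{and}\quad Z_0-\mathbf x'w-\Lambda\in[\tau+2,\tau+3].$$
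The variable $Z_0$ is independent of the rest and has full support. By (2.3) and (3.9), $\limsup_d\mathrm P(|\mathbf x'w|>t)\le Ct^{-\alpha}$. It follows that, for every $K$,
$$\lim_{\eta\to0}\limsup_{d\to\infty}\mathrm P(\mathbf x'\Delta-\Lambda\ge K_0,\ \Lambda\le K)=0.\tag{3.10}$$

*Step 3: different solutions would be separated.* Let $\mathrm P'$ and $\mathrm E'$ denote probability and expectation given the original data. For $\kappa>0$, put $\ell_j^*=\ell_j$ if $|x_j|\le\kappa/2$, and $\ell_j^*=\infty$ otherwise. Note that $\ell_j\le2\tau x_j^2/\eta$.

By Theorem 3.2, (2.2) and Lemma A.6, $\sum_j\mathrm E'\min(1,\ell_j^*)\le C_\kappa$ w.h.p., and the largest summand tends to zero. Hence $\mathrm E'\exp(-\sum\ell_j^*)\ge e^{-2C_\kappa}$ w.h.p. The $\ell_j^*$ depend only on the moduli $|x_j|$, and the signs of the $x_j$ are symmetric. So there are $K_1,c_1>0$, depending on $\kappa$, such that w.h.p., for every index set $J$,
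$$\mathrm P'\Big(\sum_{j\notin J}\ell_j^*\le K_1,\ \sum_{j\notin J}x_j\Delta_j\ge0\Big)\ge c_1.\tag{3.11}$$

To prove (3.6), use Lemma A.6 to choose $\kappa$, independent of $\eta$, such that w.h.p. $\omega_j(\tau\kappa)\le\epsilon/2$ for all but $\epsilon d/2$ columns. If $N_\epsilon(\Delta)>\epsilon$, then at least $\epsilon d/2$ columns satisfy both this bound and $|\Delta_j|>\epsilon$.

Fix an integer $h\ge4(K_0+K_1)/(\kappa\epsilon)$. For a set $J$ of $h$ such columns, intersect the event in (3.11) with
$$\{\kappa/2<x_j\operatorname{sign}\Delta_j\le\kappa\ \text{ for all }j\in J\}.$$
On this intersection, each $j\in J$ contributes at least $\kappa\epsilon/4$ to $\mathbf x'\Delta-\Lambda$. So the event in (3.10) occurs with $K=K_1+h\kappa\epsilon$. The intersections are disjoint for different $J$. There are at least $cd^h$ of them, and each has probability at least $cd^{-h}$. Their union has probability bounded away from zero, so (3.10) implies (3.6).

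Finally, suppose that (3.7) fails. Then there are $\epsilon>0$, a subsequence and $M_d\to\infty$ such that $J=\{j:|\hat u_j|>M_d\}$ satisfies $\|\hat u_J\|_\alpha^\alpha>\epsilon$ with probability at least $\epsilon$. Here the subscript $J$ sets the other coordinates to zero.

By (3.6), the empirical law of $\hat u$ is tight, so $|J|/d\to0$ in probability. For fixed $\eta$, it follows that $\sum_{j\in J}\ell_j\to0$ in probability. By (2.9) and Hölder's inequality, also $\|w_J\|_\alpha\to0$ in probability. Thus $\|\Delta_J\|_\alpha^\alpha\ge\epsilon/3$ with probability at least $\epsilon-o(1)$.

On that event, Lévy's inequality and the bound $\mathrm P(|\zeta|\ge t)\ge c\min(1,t^{-\alpha})$ give, for $s=K_0+K_1+1$,
$$\mathrm P'(\mathbf x'\Delta_J\ge s)\ge\tfrac14\mathrm P'\Big(\max_{j\in J}|x_j\Delta_j|\ge s\Big)\ge c(\epsilon,s)>0.$$
The coordinates outside $J$ are conditionally independent of those in $J$. Combining this bound with (3.11) contradicts (3.10) for $K=K_1+1$. □

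COROLLARY 3.4. *Under the conditions of Theorem 3.2 or 3.3, let $\mathbf x$ be a new covariate vector. Given the data, the law of $\mathbf x'(\hat\beta-\beta^*)$ converges weakly in probability to the law with characteristic function*
$$\exp\{-c_\alpha\mathrm E|U|^\alpha|t|^\alpha\},\qquad c_\alpha=\int(1-\cos\xi)\,\Pi(d\xi).$$
*The law of $U$ is the same for all admissible laws of $\zeta$ with the given $\alpha$.*

PROOF. Convergence of the empirical law and of its $\alpha$th moment implies $\max_j|\hat u_j|=o_p(d^{1/\alpha})$. The first assertion then follows from $1-\mathrm E\cos(t\zeta)\sim c_\alpha|t|^\alpha$ as $t\to0$. The second holds because (2.7) involves $\zeta$ only through $\Pi$. □

**4. Examples.** Theorem 3.2 covers squared and Huber loss with a ridge or elastic net penalty, for all $\alpha$ and $\delta$. For ridge regression, with $\rho(s)=s^2/2$ and $g(b)=\lambda b^2/2$, the responses are affine. By (2.7), their slopes satisfy
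$$\Gamma_c\overset{\mathcal L}=\Big(\lambda+\sum_k\xi_k^2\Gamma_{r,k}\Big)^{-1},\qquad \Gamma_r\overset{\mathcal L}=\Big(1+\sum_k\xi_k^2\Gamma_{c,k}\Big)^{-1},$$
with Poisson rates $\delta$ and $1$, respectively. This is the bipartite form of the resolvent recursion in [7].

Theorem 3.3(a) adds absolute and quantile loss with the same penalties. Under (N), part (b) covers the Lasso restricted to a box containing the true coefficients. For $\alpha>1$, part (c) covers least absolute deviations, quantile and Huber regression. No penalty is needed when $\delta>1$, and an $\ell_1$ penalty is allowed for every $\delta$.

Two cases remain open here: squared loss with a penalty of at most linear growth, and Lipschitz loss with such a penalty when $\alpha\le1$. Also, Theorem 3.3 identifies $U$ as a limit of the variables $U_\eta$. It makes no uniqueness claim for a fixed point equation at $\eta=0$.

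## APPENDIX

The first two lemmas concern a regular problem. They hold equally after one vertex has been deleted.

LEMMA A.1. *For fixed distinct vertices $l_1,\dots,l_h$ and $K<\infty$,*
$$\sup_{|t_1|,\dots,|t_h|\le K}\Big|z_{l_1}\Big(\sum_{i=1}^ht_i\mathbf e_{l_i}\Big)-m_{l_1}(t_1)\Big|\overset P\to0.$$

PROOF. Let $D=z(\sum t_i\mathbf e_{l_i})-z(t_1\mathbf e_{l_1})$, so that $|D|\le LK\sqrt h$. Suppose that the weights $\chi_k\in[0,1]$ equal one at $l_1$ and zero at $l_2,\dots,l_h$. By (2.4),
$$D_{l_1}^2\le L\sum_k\chi_kD_k(AD)_k=\frac L2D'ED,\qquad E_{kl}:=(\chi_k-\chi_l)A_{kl}.$$
It suffices to find such weights with $E$ small in operator norm.

Give the edge $kl$ length $1/|A_{kl}|$. Let $\mathcal B$ be the open ball of radius $T$ about $l_1$, and put $\chi_k=(1-\operatorname{dist}(l_1,k)/T)_+$. Then
$$|E_{kl}|\le W_{kl}:=\min(|A_{kl}|,1/T),$$
and $E_{kl}=0$ unless $kl$ meets $\mathcal B$.

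By (2.2), $d\,\mathrm Ee^{-s/|X_{11}|}\le Cs^{-\alpha}$. Fix $s$ such that $(n+d)\mathrm Ee^{-s/|X_{11}|}\le1/2$. The expected number of self-avoiding paths from $l_1$ of length less than $T$ is then at most $2e^{sT}$. So $\mathrm E|\mathcal B|\le2e^{sT}$. By exchangeability, $l_2,\dots,l_h\notin\mathcal B$ w.h.p.

All edges at the endpoint of a path, except its last edge, are independent of the path. Also, $\mathrm E\exp(T^2W_{kl}^2)\le1+CT^\alpha/d$. A union bound over paths gives
$$\mathrm P\Big(\max_{k\in\mathcal B}\sum_lW_{kl}^2>\epsilon^2\Big)\le2\exp(sT+1+CT^\alpha-\epsilon^2T^2).$$
Since $\alpha<2$, we can fix $T$ so that this is at most $\epsilon$.

Let $\kappa<1/T$. By the same path count, the edges that meet $\mathcal B$ and have $|A_{kl}|\le\kappa$ have expected total squared weight at most $Ce^{sT}\kappa^{2-\alpha}$. For small $\kappa$, their part of $E$ therefore has Frobenius norm at most $\epsilon$, with probability at least $1-\epsilon$.

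The other edges meeting $\mathcal B$ lie within graph distance $|\mathcal B|$ of $l_1$ in the sparse random graph $\{|A_{kl}|>\kappa\}$. So they form a tree w.h.p. Root this tree at $l_1$. Since $\mathcal B$ is connected in the tree, every parent lies in $\mathcal B$. The corresponding part of $E$ is $F+F'$, where $F$ contains the entries from parents to children. The rows of $F$ have disjoint supports and norms at most $\epsilon$, so $\|F\|\le\epsilon$.

Thus $\|E\|\le3\epsilon$ with probability at least $1-2\epsilon-o(1)$. □

LEMMA A.2. *Let $\mathbf a$ be independent of the system, with i.i.d. entries distributed as $X_{11}$ on the vertices of one type and zeros elsewhere. For each $K$ and each fixed vertex $l$,*
$$\sup_{|s|\le K}\Big|\mathbf a'z(s\mathbf a)-\sum_ka_km_k(sa_k)\Big|\overset P\to0,\qquad\sup_{|s|,|t|\le K}|z_l(t\mathbf e_l+s\mathbf a)-m_l(t)|\overset P\to0.$$

PROOF. Write $\mathbf a=\mathbf b+\mathbf c$, where $\mathbf b$ contains the entries larger than $\kappa$ in modulus. By (2.2), $|\mathbf a|$ is tight and $\mathrm E|\mathbf c|^2\le C\kappa^{2-\alpha}$.

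The maps $\mathbf t\mapsto z(\mathbf t)$ and $\mathbf t\mapsto(m_k(t_k))_k$ are $L$-Lipschitz and agree at zero. If $f$ is either map and $|s|\le K$, then
$$|\mathbf a'f(s\mathbf a)-\mathbf c'f(0)-\mathbf b'f(s\mathbf b)|\le2LK|\mathbf a||\mathbf c|.$$
Replacing $\mathbf a$ by $\mathbf b$ in the second assertion costs at most $LK|\mathbf c|$.

It therefore suffices to prove both assertions for $\mathbf b$. Its nonzero entries are tight in number and size, and w.h.p. $b_l=0$. Now apply Lemma A.1 conditionally on $\mathbf b$, using exchangeability of the vertices of each type. □

LEMMA A.3. *For all $\epsilon,C_1>0$, there are $\gamma,K>0$ such that w.h.p. the following hold for every $u$ with $|u|^2\le C_1d$:*
$$N_K(Xu)\le\epsilon,\qquad\text{and}\qquad N_\gamma(u)\le\gamma\ \Longrightarrow\ N_\epsilon(Xu)\le\epsilon.$$
*The same is true for $X'$.*

PROOF. We use Theorem 1.1 of Rebrova and Vershynin [16]. It concerns an $N\times N$ matrix with i.i.d. centered entries of variance one, and $0<e\le1/6$. With probability at least $1-7\exp(-eN/12)$, setting some $eN\times eN$ submatrix to zero reduces the norm to at most $Ce^{-1/2}\ln(1/e)\sqrt N$.

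Split $X=X^\le+X^>$ at level $\kappa$, and embed $X^\le$ in a square matrix. W.h.p., after at most $\epsilon d/4$ rows are deleted, $\|X^\le\|\le C(\epsilon)\kappa^{1-\alpha/2}$. For small $\kappa$, at most $\epsilon d/4$ of the remaining rows then have $|(X^\le u)_i|>\epsilon/2$.

By the law of large numbers, there is a $K_1$ with the following property w.h.p. All but $\epsilon d/4$ rows of $X^>$ have absolute sum at most $K_1$ and meet only columns with at most $K_1$ nonzero entries. At most $K_1N_t(u)d$ of these rows have $|(X^>u)_i|>K_1t$. For the first claim, take $t$ large and use $N_t(u)\le C_1/t^2$. For the second, take $t=\gamma$ small. □

LEMMA A.4. *Suppose that $\zeta$ and $Z$ have continuous laws. For each $\gamma>0$, there is a $t>0$ such that w.h.p. the following hold for all sets $I$ of rows and $J$ of columns with $|I|\ge|J|+\gamma d$, and all $u$ supported on $J$:*

(i) $\max_{i\in I}|Y_i-\mathbf x_i'u|>t$;

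(ii) *if $\alpha>1$, then* $\max_{i\in I}|\mathbf x_i'u|\ge t\|u\|_\alpha$.

PROOF. All square submatrices of $X$ are a.s. invertible. If (i) fails, then the polytope $\{u\in\mathbb R^J:|Y_i-\mathbf x_i'u|\le t,\ i\in I\}$ has a vertex. This vertex is determined by $J$, a set of $|J|$ rows and a sign for each of those rows. There are at most $2^d3^n$ such choices.

Given $\beta^*$ and the chosen rows, the other rows satisfy their constraints independently. Each does so with probability at most $q(t)=\sup_s\mathrm P(|Z-s|\le t)$. The probability of failure is thus at most $2^d6^nq(t)^{\gamma d}$, which tends to zero for small $t$.

For (ii), use the polytope $\{u\in\mathbb R^J:|\mathbf x_i'u|\le1,\ i\in I\}$, on which the norm $\|\cdot\|_\alpha$ is maximized at a vertex. The same bound holds with
$$q(t)=\sup\Big\{\mathrm P\Big(\Big|\sum c_j\zeta_j\Big|\le t\Big):\sum|c_j|^\alpha=1\Big\}.$$
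It remains to show that $q(t)\to0$ as $t\to0$. If some $|c_j|\ge\sqrt t$, the probability is at most $\sup_s\mathrm P(|\zeta-s|\le\sqrt t)$. Otherwise, the number $M$ of indices with $|c_j\zeta_j|>\sqrt t$ is a sum of independent indicators with mean at least $ct^{-\alpha/2}$. Given the moduli, the Littlewood–Offord inequality (Erdős [13]) bounds the probability by $C(1+M)^{-1/2}$. □

LEMMA A.5. *In case* (c) *of Theorem 3.3, $\|w\|_\alpha\le C$ w.h.p., with $C$ independent of $\eta$. For every $\epsilon>0$,*
$$\lim_{\eta\to0}\limsup_{d\to\infty}\mathrm P(V_\eta-V>\epsilon d)=0.$$

PROOF. Let $\mathcal G$ be the event on which all of the following hold:

- $\sum_i\rho(Z_i)+\sum_jg_1(\beta_j^*)\le C_0d$;
- each column of $X$ has at most $\sqrt d$ entries of modulus greater than one;
- $\|u\|_\alpha\le C_1$ whenever $\sum_{i\notin I}\rho_1(Z_i-\mathbf x_i'u)+G(u)\le C_0d$ for some $I$ with $|I|\le\sqrt d$.

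The first two properties hold w.h.p. for large $C_0$. For the third, fix a small $\gamma>0$. Since $\rho_1$ is coercive, every such $u$ has $N_K(Xu)\le\gamma$ for some $K=K(\gamma)$. If $\delta>1$, Lemma A.4(ii), applied with all columns, bounds $\|u\|_\alpha$.

Otherwise $g$ is coercive, and we may also assume that $J=\{j:|u_j|>K\}$ has at most $\gamma d$ elements. Lemma A.3, applied to $u-u_J$, gives $N_{K'}(Xu_J)\le2\gamma$ for some $K'$. Then Lemma A.4(ii) bounds $\|u_J\|_\alpha$. Thus $\mathrm P(\mathcal G)\to1$ for large $C_1$. Since $\rho_1\le\rho_\eta$, this proves the first assertion.

For $0<\theta\le1$, let $u^\theta$ minimize the objective with loss $\rho$ and penalty $g_\theta$, and put $b^\theta=\beta^*+u^\theta$. The minimum is concave in $\theta$, has derivative $|b^\theta|^2/2$, and tends to $V$ as $\theta\to0$. Because $\rho_\eta\le\rho$,
$$V_\eta-V\le\frac12\int_0^\eta|b^\theta|^2\,d\theta.\tag{A.1}$$

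Fix a column $j$ and let $I=\{i:|X_{ij}|>1\}$. Delete column $j$ and the rows in $I$. Let $u^\circ$, $v^\circ$ and $V^\circ$ be the minimizer, the multiplier of least norm and the minimum of the reduced problem. Set $u_j^\circ=0$ and $Q=\sum_{i\notin I}X_{ij}v_i^\circ$.

The full minimum is at most
$$V^\circ+g_\theta(\beta_j^*)+\sum_{i\in I}\rho(Z_i-\mathbf x_i'u^\circ).$$
By the subgradient inequality and $\rho\ge0$, it is at least $V^\circ+g_\theta(b_j^\theta)-u_j^\theta Q$. Hence
$$\theta(b_j^\theta)^2\le\theta(\beta_j^*)^2+2\Gamma,\qquad\Gamma:=g(\beta_j^*)+\sum_{i\in I}\rho(Z_i-\mathbf x_i'u^\circ)+|u_j^\theta Q|.\tag{A.2}$$

We may assume $q<\alpha$. On $\mathcal G$, both $\|u^\theta\|_\alpha$ and $\|u^\circ\|_\alpha$ are at most $C_1$. By exchangeability, $\mathrm E\{|u_j^\theta|^\alpha;\mathcal G\}\le C$.

The entries of $v^\circ$ are bounded and do not depend on the signs in column $j$. By Khinchine's inequality and (2.2), $Q$ has bounded moments of every order. The same is true of $|I|$.

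Given column $j$ and the reduced problem, the rest of each row in $I$ has its original distribution. So (2.3) bounds the conditional $q$th moment of $\mathbf x_i'u^\circ$ on $\{\|u^\circ\|_\alpha\le C_1\}$. These bounds and Hölder's inequality give $\mathrm E\{\Gamma^q;\mathcal G\}\le C$, uniformly in $\theta$ and $d$.

Also, $\mathrm P(|b_j^\theta|>M,\ \mathcal G)\le C/M$. Using (A.2) only on $\{|b_j^\theta|>M\}$, we get
$$\theta\,\mathrm E\{(b_j^\theta)^2;\mathcal G\}\le\theta M^2+C\theta+CM^{-(1-1/q)}.$$
For $M=\theta^{-1/3}$, this is at most $C\theta^c$ with $c>0$. By (A.1), $\mathrm E\{(V_\eta-V)_+;\mathcal G\}\le C\eta^cd$. □

LEMMA A.6. *Assume case* (b) *or* (c) *of Theorem 3.3. Let $m$ have the limiting column law for the $\eta$-problem, and put $\omega(t)=m(t)-m(-t)$. For all $\tau,\epsilon>0$,*
$$\sup_{\eta\le1}\int\mathrm E\min\{1,|\xi|\omega(\tau|\xi|)\}\,\Pi(d\xi)<\infty,\qquad\lim_{t\downarrow0}\sup_{\eta\le1}\mathrm P(\omega(t)>\epsilon)=0.$$

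PROOF. All constants are independent of $\eta$. Put $b=\beta^*+w$, $R=Y-Xb$ and $v_i=\rho_\eta'(R_i)$. By (2.1), $|v|^2\le Cd$ w.h.p. We first show that, for some $c>0$,
$$N_c(v)>c\quad\text{w.h.p.}\tag{A.3}$$

Take $\gamma<\delta/5$, with also $\gamma<(\delta-1)/3$ if $\delta>1$, and take $t$ from Lemma A.4. Suppose that $N_c(v)\le c$. We have $|\rho_\eta'|\ge|\rho_1'|$, and $\rho_1'$ vanishes only at zero. So $N_{t/2}(R)\le\gamma$ if $c$ is small. When $\delta>1$, this contradicts Lemma A.4(i).

When $\delta\le1$, use Lemma A.3 to choose $\gamma'>0$ such that $N_{t/2}(Xu)\le\gamma$ whenever $\max_j|u_j|\le\gamma'$. Let $J=\{j:|b_j|>\gamma'\}$. Since $(X'v)_j\in\partial g_\eta(b_j)$, condition (N) bounds $|(X'v)_j|$ away from zero on $J$. Lemma A.3 for $X'$ then gives $|J|\le\gamma d$ if $c$ is small. But $N_t(Y-Xb_J)\le2\gamma$, which again contradicts Lemma A.4(i). This proves (A.3), and we may take $c\le\rho_1'(1)$.

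Let $p=[\varphi_r,S]$ have the limiting row law. By (A.3) and Theorem 3.2, $\mathrm P(|p(0)|\ge c)\ge c$. If $p(0)\ge c$, then $S(c)>-|Z|$. If $p(0)\le-c$, then $-S(-c)>-|Z|$. The variables $S(c)$ and $-S(-c)$ have the same law, so $\mathrm P(S(c)>-K)\ge c/4$ for some $K$.

Moreover, $p(-2)\ge c$ whenever $\rho_\eta'(Z-2+S(c))\ge c$. Hence
$$\mathrm P(p(-2)\ge c)\ge(c/4)\,\mathrm P(Z>K+3)>0.\tag{A.4}$$

Now consider (3.3) for a function $p$ with $p(-2)\ge c$. Write $u_0=m(0)$ and $D=\xi(u_\xi-u_0)$, so that $v_\xi=p(-\xi u_0-D)$. If $|\xi u_0|\le1$, then either $D>1$ or $v_\xi\ge c$. For any $\xi$, either $v_\xi\ge0$, in which case $D\ge0$, or $D>2-\xi u_0$. It follows that
$$D\ge\min\{1,\xi(m(c\xi)-m(0))\}-2|\xi u_0|\,I\{|\xi u_0|>1\}.\tag{A.5}$$

Using the Poisson points in (2.8), put
$$Q=\sum_{\kappa'<|\xi_k|\le\kappa}\xi_kI\{p_k(-2)\ge c\},\qquad0<\kappa'<\kappa\le1.$$
By the Mecke formula and the symmetry of $\Pi$,
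$$\mathrm E\{U_\eta Q\}=\delta\int_{\kappa'<|\xi|\le\kappa}\mathrm E\{D;\ p(-2)\ge c\}\,\Pi(d\xi).\tag{A.6}$$

In case (b), $\mathrm EU_\eta^2\le C$ and $\mathrm EQ^2\le C\kappa^{2-\alpha}$. So the left side of (A.6), and the integrated mean of the last term in (A.5), are both $O(\kappa^{1-\alpha/2})$. In case (c), $\mathrm E|U_\eta|^\alpha\le C$ with $\alpha>1$, and $Q$ has bounded moments of all orders. Since $\int_{|\xi u|>1}|\xi u|\,\Pi(d\xi)=C|u|^\alpha$, both quantities are then $O(1)$.

Combine (A.4)–(A.6), use the independence of $m$ and $p$, and let $\kappa'\to0$. Adding the contributions of $\xi$ and $-\xi$ gives
$$\int_{|\xi|\le\kappa}\mathrm E\min\{1,|\xi|\omega(c|\xi|)\}\,\Pi(d\xi)\le C\kappa^a,\tag{A.7}$$
with $a=1-\alpha/2$ in case (b) and $a=0$ in case (c).

The first assertion follows from (A.7) with $\kappa=1$ and the homogeneity of $\Pi$. For the second, restrict the integral to $\kappa/2<|\xi|\le\kappa$. For small $\kappa$, this gives
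$$\mathrm P(\omega(c\kappa/2)>\epsilon)\le C\epsilon^{-1}\kappa^{a+\alpha-1},$$
and the exponent is positive in both cases. □

## REFERENCES

[1] Adomaityte, U., Defilippis, L., Loureiro, B. and Sicuro, G. (2024). High-dimensional robust regression under heavy-tailed data: Asymptotics and universality. *J. Stat. Mech.*

[2] Aldous, D. and Bandyopadhyay, A. (2005). A survey of max-type recursive distributional equations. *Ann. Appl. Probab.* **15** 1047–1110.

[3] Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. *Electron. J. Probab.* **12** 1454–1508.

[4] Andrews, B., Calder, M. and Davis, R. A. (2009). Maximum likelihood estimation for $\alpha$-stable autoregressive processes. *Ann. Statist.* **37** 1946–1982.

[5] Bayati, M. and Montanari, A. (2012). The LASSO risk for Gaussian matrices. *IEEE Trans. Inform. Theory* **58** 1997–2017.

[6] Belinschi, S., Dembo, A. and Guionnet, A. (2009). Spectral measure of heavy tailed band and covariance random matrices. *Comm. Math. Phys.* **289** 1023–1055.

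[7] Bordenave, C., Caputo, P. and Chafaï, D. (2011). Spectrum of large random reversible Markov chains: Heavy-tailed weights on the complete graph. *Ann. Probab.* **39** 1544–1590.

[8] Davis, R. A., Knight, K. and Liu, J. (1992). M-estimation for autoregressions with infinite variance. *Stochastic Process. Appl.* **40** 145–180.

[9] Davis, R. A. and Wu, W. (1997). Bootstrapping M-estimates in regression and autoregression with infinite variance. *Statist. Sinica* **7** 1135–1154.

[10] Donoho, D. and Montanari, A. (2016). High dimensional robust M-estimation: Asymptotic variance via approximate message passing. *Probab. Theory Related Fields* **166** 935–969.

[11] El Karoui, N. (2018). On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. *Probab. Theory Related Fields* **170** 95–175.

[12] El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci. USA* **110** 14557–14562.

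[13] Erdős, P. (1945). On a lemma of Littlewood and Offord. *Bull. Amer. Math. Soc.* **51** 898–902.

[14] Han, Q. and Shen, Y. (2023). Universality of regularized regression estimators in high dimensions. *Ann. Statist.* **51** 1799–1823.

[15] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[16] Rebrova, E. and Vershynin, R. (2018). Norms of random matrices: Local and global problems. *Adv. Math.* **324** 40–83.

[17] Takanami, K., Takahashi, T. and Kabashima, Y. (2026). Asymptotic analysis of empirical risk minimization on entry-wise i.i.d. heavy-tailed data. arXiv:2610.07637.

[18] Thrampoulidis, C., Abbasi, E. and Hassibi, B. (2018). Precise error analysis of regularized M-estimators in high dimensions. *IEEE Trans. Inform. Theory* **64** 5592–5628.
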